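# Exactly Prescribed Transport Efficiency for Networks of a Given Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global mean first-passage time (GFPT) of a random walk, which equals Kemeny's constant plus one, measures the transport efficiency of a network. Yuan, Peng and Gao showed that it can be made to grow like any power $n^\alpha$, $1\le\alpha\le3$, of the network size $n$. In this paper we prescribe its value exactly. For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, every rational number between $n-2+\varepsilon$ and $(1/54-\varepsilon)n^3$ with denominator at most $n^{cn}$ is Kemeny's constant of a connected simple graph with exactly $n$ nodes. The lower end is within $\varepsilon$ of the minimum, the upper end approaches the value of the slowest barbell, and the bound on the denominator is optimal up to $c$. Consequently, Kemeny's constant takes $n^{\Theta(n)}$ distinct values, and any real target in this range can be met with error $n^{-\Omega(n)}$.

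## I. Introduction

Random walks are a basic model for the movement of information and matter through networks. Their efficiency is commonly measured by the GFPT, the mean time needed to travel between two nodes drawn from the stationary distribution. In the convention of [1], the GFPT of a graph $G$ is $K(G)+1$, where $K(G)$ is Kemeny's constant [2], [3].

Much is known about the size of $K$. On $n$ nodes it is of order $n$ for complete graphs, $n^2$ for paths and $n^3$ for suitable barbells [3], [4]. The slowest barbell has $K=n^3/54+O(n^2)$ and is believed to be the slowest graph [4], [5]. Bounds are available for trees of given diameter [6] and for graphs of diameter two [7]. Yuan, Peng and Gao [1] posed the design problem of constructing a network with a given efficiency. Using a formula for graphs merged at a vertex, equivalent to one in [5], they obtained GFPT of order $n^\alpha$ for every $\alpha\in[1,3]$. This determines the GFPT up to a constant factor. We know of no earlier result that prescribes the value itself.

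Inverse problems have been studied further for related invariants. Chan, Kontorovich and Pak used continued fractions to realize spanning tree counts [8] and effective resistances [9]. Jain [10] showed that simple graphs on $n$ nodes have $n^{\Omega(n)}$ different spanning tree counts. These results do not directly apply to $K$, which is a weighted sum of all resistances, including those inside any gadget that one attaches.

In this paper we prove the following. Denominators always refer to lowest terms.

**Theorem 1.** *For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that, for $n\ge n_0$, every rational $t$ with*
$$n-2+\varepsilon\le t\le\Big(\frac1{54}-\varepsilon\Big)n^3$$
*and denominator at most $n^{cn}$ equals $K(G)$ for some connected simple graph $G$ with exactly $n$ nodes. Conversely, for every connected simple graph on $n\ge2$ nodes, $K(G)$ is a rational number greater than $n-2$ with denominator less than $n^n$.*

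The construction works at three scales. A weighted skeleton brings $K$ near $t$. Switching short cycles reduces the error to $O(n^{-2.7})$. Finally, a degree-preserving rewiring places a chosen tridiagonal matrix in an invariant subspace of the walk and removes the error completely.

Three ingredients come from earlier work. The use of continued fractions is inspired by [8], [9]. Joining cells through blocks built from orthogonal partitions goes back to the strongly regular graphs of Wallis [11] and Fon-Der-Flaass [12]. The averaging argument in Sec. V-A is Korobov's [13].

The paper is organized as follows. Sec. II collects the basic formulas. Sec. III constructs the skeleton, and Sec. IV analyzes the rewiring. Sec. V builds the tridiagonal matrix. Sec. VI proves Theorem 1 and gives its consequences, and Sec. VII concludes.

## II. Preliminaries

### A. Global Mean First-Passage Time

Let $A$ be the symmetric weight matrix of a connected network, with loops allowed. Let $d_x$ be its row sums, $D=\operatorname{diag}(d_x)$ and $V=\sum_xd_x$. If $1=\theta_1>\theta_2\ge\dots\ge\theta_n$ are the eigenvalues of $D^{-1}A$, the eigentime and commute time identities [3] give
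$$K(A)=\sum_{i=2}^n\frac1{1-\theta_i}=\frac1V\sum_{x<x'}d_xd_{x'}\,r_{\rm eff}(x,x'),\tag{1}$$
where $r_{\rm eff}$ is the effective resistance.

For a simple graph, $\sum_{i\ge2}(1-\theta_i)=n$, so the Cauchy–Schwarz inequality yields $K\ge(n-1)^2/n>n-2$. Since $r_{\rm eff}<n$, we also have $K<n^3$. Every resistance is an integer divided by the number of spanning trees, which is at most $n^{n-2}$. Hence the denominator of $K$ is at most $Vn^{n-2}<n^n$. This proves the converse part of Theorem 1.

### B. Tree Blow-Up Operation

Take a rooted tree and replace each of its nodes by a *class* $X$ of nodes carrying a regular graph. For each tree edge, join all pairs of nodes in the two classes with one common weight, which is $1$ unless stated otherwise. All nodes of $X$ then have the same degree $d_X$. For a tree edge $e$, let $w_e$ be the total weight across it and $V_e$ the sum of the degrees on its side away from the root.

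Consider an adjacency eigenvector of the graph inside $X$, with sum zero and eigenvalue $\theta$. It is an eigenvector of $D^{-1}A$ with eigenvalue $\theta/d_X$. The remaining eigenvalues are those of the quotient walk on the tree, with weights $w_e$ and with loops. Resistances add along paths in a tree, so (1) gives
$$K=n-1+\sum_Xf_X+\sum_eg_e,\qquad f_X=\sum_\theta\frac{\theta}{d_X-\theta},\qquad g_e=\frac{V_e}{w_e}\Big(1-\frac{V_e}V\Big)-1.\tag{2}$$
Here $\theta$ runs over the $|X|-1$ eigenvalues on vectors of sum zero. An independent class has $f_X=0$, and a clique has $f_X=-(|X|-1)/(d_X+1)$.

### C. Notations

We may assume $\varepsilon<1/54$. We choose a large integer $\Delta_0$ in terms of $\varepsilon$, then a small $\eta>0$ in terms of $\varepsilon$ and $\Delta_0$, and finally take $n$ large. Implied constants are absolute, except in Sec. III-C, where they may depend on $\varepsilon$. All estimates are uniform in $t$.

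| Notation | Description |
|---|---|
| $r$ | $420$ |
| $h$, $s$, $J$ | $\lfloor\eta\sqrt n\rfloor$, $\lfloor h^{2/3}\rfloor$, $\lfloor h/100\rfloor$ |
| $k$ | the power of $2$ with $\sqrt n\le k<2\sqrt n$ |
| $p_1,\dots,p_r$ | distinct primes with $(\frac12+7\eta)h\le sp_i\le(\frac12+8\eta)h$ |
| $m_i$, $R$ | $ksp_i$, $sp_1\cdots p_r$ |
| $\Delta_j$ | $2^j\Delta_0$ for $0\le j\le L$, where $n^{0.9}\le\Delta_L<2n^{0.9}$ |

The primes exist by the prime number theorem. They satisfy $h/2\le sp_i\le h$ and $p_i\ge n^{1/7}$, so that
$$R\ge n^{60}.\tag{3}$$

## III. GFPT of the Skeleton

In this section we approximate $t$ by a tree blow-up $A_0$, called the skeleton. Small and large targets are treated separately.

### A. Construction

The root class is a clique $W$, which receives all of the $n$ nodes not used elsewhere. We will always have $|W|\ge n/4$, and hence $V\ge n^2/17$. The following branches are attached to $W$.

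*Hub branch.* An independent class $H$ of size $hk$ is joined to $W$. For $1\le i\le r$ and $\kappa\in\{0,1\}$, a class $U_{i,\kappa}$ of size $6h^2+2h$ is joined to $H$ **with weight $1/2$**. It is independent if $\kappa=0$ and a clique if $\kappa=1$. To $U_{i,\kappa}$ we join an independent class $F_{i,\kappa}$ of size
$$m_i-hk/2-\kappa|U_{i,\kappa}|.$$
This size is positive because $m_i-hk/2\ge7\eta hk\ge7h^2$, and it is at most $8\eta hk$. The nodes of $U_{i,\kappa}$ now have degree $m_i-\kappa$. The degree $d$ of the nodes of $H$ is an integer in $[n/4,n]$. The branch has $O(\eta n)$ nodes.

*Cycle branches.* For $0\le j\le L$, an independent class $Z_j$ of size $\Delta_j-2$ is joined to $W$. A class $Y_j$ consisting of $y_j$ disjoint $6$-cycles is joined to $Z_j$, so its nodes have degree $\Delta_j$. We take $y_j=16$ for $j\ge1$ and choose $y_0=y=o(n)$ below. These branches have $o(n)$ nodes.

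We now evaluate (2). On every edge of the hub branch, $V_e/w_e=1+O(\eta)$ and $V_e/V=O(\eta)$. Also $f_{U_{i,1}}=O(\eta)$. The hub branch therefore contributes $O(\eta)$.

The eigenvalues $\pm2,\pm1,\pm1$ of a $6$-cycle give
$$f_{Y_j}=y_j\mu_j-\frac2{\Delta_j-2},\qquad\mu_j=\frac{12(\Delta_j^2-2)}{(\Delta_j^2-4)(\Delta_j^2-1)}.$$
The edge $Z_jY_j$ has $g_e=2/(\Delta_j-2)+O(y_j\Delta_j/n^2)$, and the edge $WZ_j$ has $g_e=O((y_j+\Delta_j)/n)$. Summing over $j$, we find
$$K(A_0)=n-1+f_W+y\mu_0+O(\Delta_0^{-2}+\eta)+o(1),\tag{4}$$
apart from the terms of a further branch used in Sec. III-C.

Replacing one $6$-cycle in $Y_j$ by two triangles will be called a *switch*. It preserves all degrees and changes only $f_{Y_j}$. A triangle has eigenvalues $2,-1,-1$, so a switch increases $K$ by exactly
$$\delta_j=\frac{12}{(\Delta_j-2)(\Delta_j+1)}-\mu_j=\frac{12\Delta_j}{(\Delta_j^2-4)(\Delta_j^2-1)}.\tag{5}$$
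Our aim is a skeleton satisfying
$$y\delta_0\ge\frac{\varepsilon}{2\Delta_0},\qquad\frac{y\delta_0}4\le t-K(A_0)\le\frac{3y\delta_0}4.\tag{6}$$

### B. Small Targets

Put $\tau=t-(n-2)$ and suppose $\varepsilon\le\tau\le n^{0.9}$. We use no further branch and set $y=\lfloor\tau/(\mu_0+\delta_0/2)\rfloor$. Since $\mu_0/\delta_0<\Delta_0$, for large $\Delta_0$ we have
$$y\delta_0\ge\frac{\varepsilon}{\Delta_0+1}-\delta_0\ge\frac\varepsilon{2\Delta_0}.$$
Here $|W|=n-O(\eta n)$, so $f_W=-1+O(\eta)$. Eq. (4) becomes
$$t-K(A_0)=\frac{y\delta_0}2+O(\Delta_0^{-2}+\eta)+o(1).$$
By the order in which the constants are chosen, the error is less than $\varepsilon/(8\Delta_0)$. Thus (6) holds.

### C. Large Targets

Now suppose $\tau>n^{0.9}$, and set $y=\lceil n^{0.8}\rceil$. For $1\le a\le a_{\max}=\lfloor(1/3-\varepsilon)n\rfloor$, we add a *tail* consisting of:

- a path of single nodes $o_0,\dots,o_a$, with $o_0$ joined to $W$;
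- a clique of size $a$ joined to $o_a$;
- $\lceil n^{0.4}\rceil$ *beads*, which are cliques of size $\ell=\lceil n^{0.35}\rceil$, each joined to one node of the path.

For small $\eta$ we have $|W|\ge(1/3+\varepsilon)n$.

The edge $o_{i-1}o_i$ has $w_e=1$, and its $V_e$ equals
$$V_i=a^2+a+2(a-i)+1+(\ell^2+\ell)\cdot\#\{\text{beads at }o_i,\dots,o_a\}.$$
All other terms of the tail total $O(a+n^{0.75})$. Hence
$$K(A_0)=n+\sum_{i=1}^a\Big(V_i-\frac{V_i^2}V\Big)+O(a+n^{0.8}).\tag{7}$$
Moving one bead by one step changes a single term of (2), by $O(n^{0.7})$.

Write $K^-(a)$ and $K^+(a)$ for the values with all beads at $o_0$ and all beads at $o_a$, respectively. In every position,
$$V-2V_i\ge|W|(|W|-1)-V_i\ge\varepsilon n^2\ge\varepsilon V.$$
So $x-x^2/V$ has derivative at least $\varepsilon$ throughout the range of the $V_i$, and
$$K^+(a)-K^-(a)\ge\varepsilon an^{1.1}.$$
On the other hand, (7) gives
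$$K^-(a)=n+a^3-a^5/V+O(a^2+n^{0.8}).$$
Increasing $a$ by one changes $V$ by $O(n)$, so $K^-(a+1)-K^-(a)=O(a^2+n^{0.8})$. Consequently $K^-(a+1)<K^+(a)$.

List the skeletons as follows. For each $a$ in turn, move the beads one step at a time from $o_0$ to $o_a$, and then pass to $a+1$ with all beads at $o_0$. Along this list, $K$ never increases by more than $O(n^{0.7})$ in one step.

The first value is $n+O(n^{0.8})$, which is less than $t-y\delta_0$. Since $V\ge2a^2$, the last value is at least
$$a_{\max}^3/2-O(n^2)\ge(1/54-\varepsilon/6)n^3-O(n^2)>t.$$
The first skeleton with $K\ge t-y\delta_0/2$ therefore satisfies (6), because $y\delta_0$ has order $n^{0.8}$.

### D. Switches and Denominators

Eq. (5) gives $\delta_j/\delta_{j+1}=2(4\Delta_j^2-1)/(\Delta_j^2-4)\le16$. Given $x\in[0,y\delta_0]$, we perform switches greedily in $Y_0,Y_1,\dots,Y_L$. After level $j$ the remainder is less than $\delta_j$, so the $16$ cycles of the next level suffice. The final remainder is less than $\delta_L=O(n^{-2.7})$.

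The denominators in (2) and (5) divide the product of $V$, the distinct values of $w_e$, the distinct values of $d_X+1$ for cliques, and the numbers $(\Delta_j^2-4)(\Delta_j^2-1)$. These are $O(\log n)$ integers, each at most $n^4$. We have proved the following.

**Proposition 1.** *For every $t$ in the range of Theorem 1 there is an $n$-node skeleton satisfying (6). For each $x\in[0,y\delta_0]$, switches can increase $K$ by an amount in $(x-n^{-2.6},x]$. There is an integer $q_0$, with $2\le q_0\le\exp(O(\log^2n))$, such that $q_0K$ is an integer after any set of switches.*

## IV. GFPT Under Rewiring

We next replace the weights $1/2$ by zeros and ones without changing any degree. The analysis is the same whether or not switches have been made.

### A. Effect of a Wiring

Divide $H$ into $h$ *hub cells* $v=1,\dots,h$ of size $k$. Divide each $U_{i,\kappa}$ into $h$ *leaf cells* $u=(i,\kappa,b)$ of sizes $4b$, where $h<b\le2h$.

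On each hub cell, a Sylvester Hadamard matrix provides orthogonal $\pm1$ vectors $\varphi_{v,0},\dots,\varphi_{v,J}$ of sum zero. We call them *slots*.

For the leaf cells we use a theorem of de Launey and Gordon [14, Theorem 1.1]: for large $b$ there is a $\pm1$ matrix with $4b$ columns and at least $4b/3-o(b)$ orthogonal rows. After negating columns to make the first row constant, it provides orthogonal $\pm1$ vectors $\psi_{u,1},\dots,\psi_{u,h}$ of sum zero on each leaf cell. We call them *ports*.

A *wiring* assigns to every pair $(v,u)$ a slot $\varphi$ of $v$, a port $\psi$ of $u$ and a sign. It replaces the block $\frac12\mathbf 1\mathbf 1^\top$ between these cells by
$$\tfrac12\big(\mathbf 1\mathbf 1^\top\pm\varphi\psi^\top\big).$$
This is a $0/1$ matrix with the same row and column sums. The result is a simple graph $G$ with the degrees of $A_0$. It is connected, because every node of a leaf cell retains neighbors in $H$, and $H$ is fully joined to $W$.

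Let $\mathcal W$ be the span of all slots and ports. It is invariant under $D$, $A_0$ and the adjacency matrix $A$ of $G$, and $A=A_0$ on $\mathcal W^\perp$. The vector $D^{1/2}\mathbf 1$ lies in $\mathcal W^\perp$. So the only part of (1) that changes is the trace of $D(D-A)^{-1}$ on $\mathcal W$.

In the basis of normalized slots and ports,
$$D-A=\begin{pmatrix}dI&-C\\-C^\top&M\end{pmatrix},\qquad D=\begin{pmatrix}dI&0\\0&M-\mathcal E\end{pmatrix}.$$
Here $M$ and $\mathcal E$ are diagonal, with entries $m_i$ and $\kappa$. Each pair $(v,u)$ supplies one entry $\pm\sqrt{kb}$ of $C$, and the skeleton corresponds to $C=0$. Define
$$S=dI-CM^{-1}C^\top,\qquad\Gamma=C\mathcal EM^{-2}C^\top.$$
The diagonal blocks of $(D-A)^{-1}$ are $S^{-1}$ and $M^{-1}+M^{-1}C^\top S^{-1}CM^{-1}$. Taking the trace against $D$ and subtracting its value at $C=0$, we obtain
$$\Phi:=K(G)-K(A_0)=\operatorname{tr}\big(S^{-1}(2dI-\Gamma)\big)-2h(J+1).\tag{8}$$

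There are $2rh^2$ pairs $(v,u)$, and each contributes $b/(sp_i)\le4$ to $\operatorname{tr}(dI-S)$. This trace is therefore at most $8rh^2\le d/2$. Moreover, $0\preceq\Gamma\preceq dI-S$. Writing (8) as $\operatorname{tr}\big(S^{-1}(2(dI-S)-\Gamma)\big)$ gives
$$S\succeq\frac d2I,\qquad0\le\Phi\le128r\eta^2.\tag{9}$$

### B. Matrices Produced by Wirings

We now show that $S$ and $\Gamma$ can be controlled independently. Their entries are formed by two rules.

- A pair $(v,u)$ with $u=(i,\kappa,b)$ subtracts $b/(sp_i)$ from the diagonal of $S$ at its slot. It adds $\kappa b/(ks^2p_i^2)$ to the diagonal of $\Gamma$ there.
- Two pairs sharing a port of a cell $(i,0,b)$ contribute $b/(sp_i)$ to the entry of $S$ between their slots if their signs are opposite, and $-b/(sp_i)$ if their signs are equal. They contribute nothing to $\Gamma$.

Call $\varphi_{v,0}$ the *reservoir* of $v$, and call the other slots *active*. Number the active slots cyclically by $j=1,\dots,hJ$, with slot $j$ in the cell $v\equiv j\pmod h$.

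A pair $(v,u)$ is wired *privately* if it uses the port $\psi_{u,v}$ and shares it with no other pair. A leaf cell $u$ is *shared* by slots $j$ and $j+1$ if both of the corresponding pairs use $\psi_{u,v}$, where $v$ is the cell of $j$.

Let $x_{ji},x'_{ji},x''_{ji}$ be integers of absolute value at most $h/10$. For every $j$ and $i$, make the following assignments.

1. Wire two cells of $U_{i,1}$ privately to $j$, with parameters $b$ summing to $3h+x_{ji}$.
2. Let $j$ and $j+1$ share four cells of $U_{i,0}$. Two have opposite signs and parameters summing to $3h+x'_{ji}$. The other two have equal signs and parameters summing to $3h$.
3. Wire two cells of $U_{i,0}$ privately to $j$, with parameters summing to $3h+x''_{ji}-x_{ji}-x'_{ji}-x'_{j-1,i}$.

These choices can be made without using any pair $(v,u)$ twice. Each required sum is within $0.4h$ of $3h$, so it has at least $0.3h-1$ disjoint representations by two distinct integers in $(h,2h]$. Each hub cell uses at most $10J\le0.1h$ cells of any class. Thus at most $0.2h$ cells are unavailable at any step.

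Wire all remaining pairs privately to the reservoirs. Then $\Gamma$ is diagonal, and the reservoirs have no off-diagonal entries in $S$. We call $\nu_j=2d-\Gamma_{jj}$ the *weight* of a slot. For active slots,
$$S_{jj}=\sigma^*-\sum_i\frac{x''_{ji}}{sp_i},\qquad S_{j,j+1}=\sum_i\frac{x'_{ji}}{sp_i},\qquad\nu_j=\nu^*-\sum_i\frac{x_{ji}}{ks^2p_i^2},\tag{10}$$
where
$$\sigma^*=d-\sum_i\frac{18h}{sp_i}\in[n/5,\,n-1],\qquad\nu^*=2d-\sum_i\frac{3h}{ks^2p_i^2}.$$

It remains to identify the values of the sums in (10). Let $\vartheta\in\{1,2\}$, and let $X$ be a multiple of $(p_1\cdots p_r)^{-\vartheta}$ with $|X|\le(h/20)(s/h)^\vartheta$. Partial fractions give $X=\sum_ix_i/p_i^\vartheta$ with integers $x_i$, where $0\le x_i<p_i^\vartheta$ for $i<r$. Then $|x_r|\le p_r^\vartheta(|X|+r)$. Since $p_i\le h/s=O(h^{1/3})$, all the $|x_i|$ are at most $h/10$.

The first two sums in (10) therefore attain every multiple of $1/R$ of absolute value at most $1/20$. The third attains every multiple of $1/(kR^2)$ of absolute value at most $1/(20kh)$, and $kh\le n$. This establishes the following.

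**Proposition 2.** *A wiring can realize simultaneously, on the active slots:*

- *any symmetric tridiagonal matrix $S$ with entries in $R^{-1}\mathbb Z$ that is entrywise within $1/20$ of $\sigma^*I$;*
- *any weights $\nu_j\in(kR^2)^{-1}\mathbb Z$ within $1/(20n)$ of $\nu^*$.*

*The diagonal entries and weights of the reservoirs lie in the same respective lattices. They are determined by the fact that, in each hub cell, the sums of the $S_{jj}$ and of the $\nu_j$ over all slots do not depend on the wiring. With the sum taken over all slots,*
$$\Phi=\sum_j\nu_j(S^{-1})_{jj}-2h(J+1).\tag{11}$$

## V. Tridiagonal Matrices with a Prescribed Denominator

Fix an integer $2\le q\le n^n$. In this section we construct a block of $S$ whose contribution to (11), after multiplication by $kR$, can be any multiple of $1/q$ modulo $1$. The block uses only $O(1+\log q/\log n)$ slots.

### A. A Sequence of Lattice Points

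We first choose $\gamma\in[1,q-1]$, coprime to $q$, such that
$$\alpha|\beta|\ge q/n^3\quad\text{whenever }0<\alpha<q\text{ and }\beta\equiv\gamma\alpha\pmod q.\tag{12}$$
To see that it exists, fix $\alpha$ and put $g=\gcd(\alpha,q)$. A violating $\beta$ is a nonzero multiple of $g$, so there are at most $2q/(n^3\alpha g)$ possibilities. Each excludes at most $g$ values of $\gamma$. In total at most $2q(1+\ln q)/n^3$ values are excluded. For large $n$ this is less than $q/(1+\log_2q)$, which is a lower bound for the number of residues coprime to $q$.

Run Euclid's algorithm with quotients $t_i$:
$$\beta'_0=q,\quad\beta'_1=\gamma,\quad\beta'_{i+1}=\beta'_{i-1}-t_i\beta'_i;\qquad\alpha'_0=0,\quad\alpha'_1=1,\quad\alpha'_{i+1}=\alpha'_{i-1}+t_i\alpha'_i.$$
It ends with $\beta'_{z+1}=0$ and $\alpha'_{z+1}=q>\alpha'_z$. By induction,
$$\alpha'_{i+1}\beta'_i+\alpha'_i\beta'_{i+1}=q,\qquad\beta'_i\equiv(-1)^{i+1}\gamma\alpha'_i\pmod q.$$
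Together with (12), this gives $q/n^3\le\alpha'_i\beta'_i\le\alpha'_{i+1}\beta'_i\le q$ for $1\le i\le z$. In particular, $\alpha'_{i+1}/\alpha'_i\le n^3$.

Starting from $i=1$, repeatedly select the first odd index $i\le z$ at which $\alpha'_i$ is at least $n^5$ times its last selected value. We obtain pairs $(\alpha_j,\beta_j)$ of positive integers, $1\le j\le N$, with $\alpha_1=1$, $\beta_j\equiv\gamma\alpha_j\pmod q$, and
$$\frac q{n^3}\le\alpha_j\beta_j\le q,\qquad n^5\le\frac{\alpha_{j+1}}{\alpha_j}\le n^{11}\ \ (j<N),\qquad\frac q{\alpha_N}\le n^{11}.\tag{13}$$
Hence $N\le1+\ln q/(5\ln n)$. We also set $(\alpha_0,\beta_0)=(0,q)$ and $(\alpha_{N+1},\beta_{N+1})=(q,0)$.

### B. The Matrix and Its Inverse

The congruences imply that
$$\rho_j=\frac{\alpha_{j+1}\beta_j-\alpha_j\beta_{j+1}}q,\qquad\rho'_j=\frac{\alpha_{j+1}\beta_{j-1}-\alpha_{j-1}\beta_{j+1}}q$$
are integers. We have $\rho_0=1$ and $1\le\rho_N=\beta_N\le n^{11}$. For $1\le j<N$, Eq. (13) gives $\alpha_{j+1}\beta_j/q\in[n^2,n^{11}]$ and $\alpha_j\beta_{j+1}/q\le n^{-5}$. So $n^2\le\rho_j\le n^{11}$.

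Let $B$ be the symmetric tridiagonal $N\times N$ matrix with
$$B_{jj}=\frac{\rho'_j}{\rho_{j-1}\rho_j},\qquad B_{j,j+1}=-\frac1{\rho_j}.$$
Direct expansion shows that both $(\alpha_j)$ and $(\beta_j)$ satisfy the recurrence
$$x_{j-1}/\rho_{j-1}+x_{j+1}/\rho_j=B_{jj}x_j\qquad(1\le j\le N).$$
Using $\alpha_0=\beta_{N+1}=0$ and the definition of $\rho_j$, we get
$$(B^{-1})_{ij}=\alpha_i\beta_j/q\qquad(i\le j).\tag{14}$$
These entries lie in $[0,1]$, and the diagonal ones are at least $n^{-3}$. The diagonal of the identity $BB^{-1}=I$ gives $1\le B_{jj}(B^{-1})_{jj}\le3$. Therefore $1\le B_{jj}\le3n^3$.

### C. Rescaling

Let $\lambda_j$ be the largest multiple of $\rho_{j-1}\rho_j$ not exceeding $\sqrt{R\sigma^*/B_{jj}}$. It is positive by (3), since $\rho_{j-1}\rho_j\le n^{22}$. Also $\lambda_j^2\le Rn$. Define
$$(S_q)_{ij}=\lambda_i\lambda_jB_{ij}/R.$$
All entries lie in $R^{-1}\mathbb Z$. The off-diagonal entries have absolute value at most $n/\rho_j\le1/n$, and
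$$0\le\sigma^*-(S_q)_{jj}\le2n^{22}\sqrt{\sigma^*B_{jj}/R}=O(n^{-6}).$$

Choose the weights
$$\nu_j=\frac{\lambda_j^2\xi_j}{kR^2},\qquad\xi_j=\Big\lfloor\frac{kR^2\nu^*}{\lambda_j^2}\Big\rfloor+\xi'_j,$$
with integers $0\le\xi'_j\le n^{22}$. Then $|\nu_j-\nu^*|\le n^{23}/R\le n^{-37}$. By (14),
$$kR\sum_{j=1}^N\nu_j(S_q^{-1})_{jj}=\frac1q\sum_{j=1}^N\xi_j\alpha_j\beta_j.$$
Modulo $q$, the variable part of the last sum is $\gamma\sum_j\xi'_j\alpha_j^2$. By (13), the greedy expansion in $\alpha_N^2,\dots,\alpha_1^2=1$ represents every integer in $[0,q)$ with digits at most $n^{22}$. Since $\gamma$ is a unit modulo $q$, every residue occurs. We arrive at the following.

**Proposition 3.** *There is a symmetric tridiagonal matrix $S_q$ of order $N\le1+\ln q/(5\ln n)$, with entries in $R^{-1}\mathbb Z$ and entrywise within $1/n$ of $\sigma^*I$, that has the following property. For every integer $X$, there are weights in $(kR^2)^{-1}\mathbb Z$ within $n^{-37}$ of $\nu^*$ such that*
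$$kR\sum_{j=1}^N\nu_j(S_q^{-1})_{jj}\equiv X/q\pmod1.$$

## VI. Exact Control of Network Transport Efficiency

We now combine the three scales. The remaining difficulty is that the reservoirs introduce denominators that depend on $q$. We remove these first.

### A. Exact Adjustment

Suppose $2\le q\le n^{\eta^2n/25}$. Then
$$N\le1+\eta^2n/125\le h(J-2).$$
Place $S_q$ on the first $N$ active slots, and give the other active slots no off-diagonal entries. The last two active slots of each hub cell lie outside this block. We call them its first and second *regulators*.

Put $Q=\lfloor R/20\rfloor$ and $P=\lfloor\sigma^*R/Q\rfloor$. Give each second regulator the diagonal entry $\sigma''=Q(P+1)/R$. Give every other active slot outside the block the entry $\sigma'=QP/R$. Both numbers are within $1/20$ of $\sigma^*$, and
$$\frac1{\sigma'}-\frac1{\sigma''}\ge\frac1{21n^2}.\tag{15}$$
This fixes $S$. By (9), the reservoir of cell $v$ has diagonal entry $Q_v/R$, where $Q_v$ is a positive integer at most $nR$.

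Let $\Phi_0$ be the value of (11) when all active weights equal $\nu^*$. Consider any target $\Phi^*$ with $q\Phi^*\in\mathbb Z$ and $|\Phi^*-\Phi_0|\le n^{-2.6}$. We adjust the weights in three steps.

*Step 1.* By Proposition 3, choose the weights of the block so that its contribution is congruent to $\Phi^*$ modulo $(kR)^{-1}\mathbb Z$.

*Step 2.* In each cell, change the weight of the first regulator by less than $Q_v/(kR^2)\le n^{-37}$, so that the reservoir's weight becomes a multiple of $Q_v/(kR^2)$. Each reservoir now contributes a multiple of $1/(kR)$.

Every active slot outside the block contributes a multiple of $1/(kRQP)$ or of $1/(kRQ(P+1))$. Hence
$$\Phi^*-\Phi\in\omega\mathbb Z,\qquad\omega=\frac1{kRQP(P+1)}.$$
So far, at most $n$ active weights have changed, each by at most $n^{-37}$. The total change of the reservoir weights is no larger than that of the active weights. Since $(S^{-1})_{jj}\le2/d\le1$, we still have $|\Phi^*-\Phi|\le2n^{-2.6}$.

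*Step 3.* Transfer weight $1/(kR^2)$ from the second regulator of a cell to the first. The reservoir is unaffected, and $\Phi$ increases by exactly
$$\frac1{kR^2}\Big(\frac1{\sigma'}-\frac1{\sigma''}\Big)=\omega.$$
Each cell permits $\lfloor kR^2/(40n)\rfloor$ such transfers in either direction within the limits of Proposition 2. By (15), the $h$ cells together produce every multiple of $\omega$ of absolute value at most $h/(861n^3)$. This bound has order $\eta n^{-2.5}$ and exceeds $2n^{-2.6}$, so we can reach $\Phi=\Phi^*$.

Applying Proposition 2 to the final matrix and weights proves the following.

**Proposition 4.** *For $2\le q\le n^{\eta^2n/25}$ there is $\Phi_0\in[0,128r\eta^2]$, independent of the switches, such that every multiple of $1/q$ within $n^{-2.6}$ of $\Phi_0$ equals $\Phi$ for some wiring.*

### B. General Method

Set $c=\eta^2/50$, and let $t$ be as in Theorem 1. Take the skeleton $A_0$ and the integer $q_0$ of Proposition 1. Let $q$ be $q_0$ times the denominator of $t$. For large $n$ we have $q\le n^{\eta^2n/25}$, so Proposition 4 supplies a number $\Phi_0$.

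We choose $\eta$ small enough that $128r\eta^2\le\varepsilon/(8\Delta_0)$. Then (6) implies
$$0\le t-K(A_0)-\Phi_0\le y\delta_0.$$
By Proposition 1, suitable switches give a skeleton $A_1$ with
$$|t-K(A_1)-\Phi_0|<n^{-2.6}.$$
The number $\Phi^*=t-K(A_1)$ is a multiple of $1/q$. By Proposition 4, some wiring of $A_1$ gives a connected simple graph $G$ on $n$ nodes with
$$K(G)=K(A_1)+\Phi^*=t.$$
Together with Sec. II-A, this proves Theorem 1. ∎

### C. Examples

*Scaling laws.* For large $n$, every integer from $n-1$ to $(1/54-\varepsilon)n^3$ is Kemeny's constant of an $n$-node graph, and no smaller integer is. In particular, for every large $n$ some $n$-node network has
$$\mathrm{GFPT}=\lfloor C_0n^\alpha\rfloor$$
in each of the following cases:

- $\alpha=1$ and $C_0\ge1$;
- $1<\alpha<3$ and $C_0>0$;
- $\alpha=3$ and $0<C_0<1/54$.

This sharpens the scaling result of [1] to an equality. Other laws, such as $\lfloor n^2\ln n\rfloor$, are attained in the same way.

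*Real targets.* Using fractions with denominator $\lfloor n^{cn}\rfloor$, every real number in the range of Theorem 1 can be met with error at most $2n^{-cn}$. An integer plus $n^{-n}/2$ cannot be met with error below $n^{-n}/2$, because all denominators are less than $n^n$. The best uniform precision is therefore $n^{-\Theta(n)}$.

*Number of values.* The same fractions give at least $n^{cn}$ distinct values of $K$ on $n$ nodes. The bounds in Sec. II-A allow at most $n^{2n+3}$.

*Networks of unrestricted size.* Take $n=\lfloor t\rfloor$ in Theorem 1. This gives an absolute $c'>0$ such that every sufficiently large rational $t$ with denominator at most $t^{c't}$ is Kemeny's constant of a simple graph. Conversely, $K(G)=t$ forces $n<t+2$, so the denominator must be less than $(t+2)^{t+2}$.

## VII. Conclusion

We have shown that the GFPT of a simple network of a given large size can be prescribed exactly. The attainable range runs from just above the value of the complete graph to nearly that of the slowest barbell. The permitted denominators, the precision for real targets and the number of distinct values are all optimal up to a constant factor in the exponent.

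The result is asymptotic: $n_0$ is very large, and $c$ depends on $\varepsilon$ and has not been optimized. We neither use nor prove that barbells maximize the GFPT. It remains to find the best value of $c$ and to describe the attainable values at the two extreme ends of the range.
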